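\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\rr{\mathbb{R}}
\def\rnm{\mathbb{R}^n_-}
\def\crit{2^\star}
\def\cyl{\mathcal{C}}
\def\tO{\tilde{O}}
\def\im{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[Emden-Fowler equations with one negative curvature]{Infinitely many solutions for critical Emden-Fowler equations with one negative principal curvature at a boundary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $\sum_i\partial_{ii}u+|x|^{-s}|u|^{\crit-2}u=0$, where $0<s<2$ and $\crit=\frac{2(n-s)}{n-2}$, on a smooth bounded domain $\Omega\subset\rr^n$, $n\geq3$, with $0\in\partial\Omega$. Ghoussoub and Robert found infinitely many solutions when the principal curvatures at $0$ are non-positive and not all zero, and asked whether negative mean curvature is enough. We prove that one negative principal curvature is enough, whatever the others are, for every $s$ outside a discrete set that depends only on $n$. No weaker condition on the curvatures at $0$ guarantees even one nontrivial solution. When the curvatures have both signs, our solutions concentrate at $0$ with unbounded energy. They consist of two rapidly oscillating solutions on the half-space, which the curvature pushes in opposite directions.
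\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $\Omega$ be a smooth bounded domain of $\rr^n$, $n\geq3$, with $0\in\partial\Omega$. This paper is about the number of solutions of
\begin{equation}\label{E}
\left\{\begin{array}{ll}
\Delta u+au=\frac{|u|^{\crit-2}u}{|x|^s}&\hbox{in }\mathcal D'(\Omega),\\
u=0&\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Delta=-\sum_i\partial_{ii}$, $s\in(0,2)$, $\crit=\frac{2(n-s)}{n-2}$ and $a\in C^1(\overline\Omega)$. By a solution we mean a critical point in $H^1_0(\Omega)$ of
$$I(u)=\frac12\int_\Omega(|\nabla u|^2+au^2)\,dx-\frac1{\crit}\int_\Omega\frac{|u|^{\crit}}{|x|^s}\,dx.$$
Solutions belong to $C^1(\overline\Omega)$, see \cite[Appendix A]{gr2}. The exponent $\crit$ is critical for the Hardy-Sobolev embedding, and compactness can be lost by concentration at $0$. We choose coordinates $x=(x_1,x')$ in which $\Omega$ is given near $0$ by
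$$x_1<\varphi_0(x')=-\tfrac12II_0(x',x')+O(|x'|^3).$$
The eigenvalues $\alpha_1,\dots,\alpha_{n-1}$ of $II_0$ are the principal curvatures at $0$. Their known effect on the problem is as follows.

1) If $a=0$ and $\Omega$ is star-shaped around $0$, the Pohozaev identity excludes nontrivial solutions. All the $\alpha_i$ are then nonnegative.

2) After Egnell's work on cones \cite{eg}, Ghoussoub and Kang \cite{gk} showed that the best Hardy-Sobolev constant is attained when $n\geq4$ and all the $\alpha_i$ are negative. Ghoussoub and Robert \cite{gr1,gr2} obtained this in every dimension $n\geq3$ under the sole assumption of negative mean curvature.

3) The known multiplicity theorem needs more. If $\Delta+a$ is coercive and
\begin{equation}\label{concave}
\max_i\alpha_i\leq0\quad\hbox{and}\quad\min_i\alpha_i<0,
\end{equation}
then \eqref{E} has infinitely many solutions \cite[Theorem 1.2]{gr2}. Ghoussoub and Robert asked there whether negative mean curvature would suffice. Condition \eqref{concave} is still the hypothesis of the multiplicity theorem in the later memoir of Ghoussoub, Mazumdar and Robert \cite{gmr}. It is used to fix the sign of $\int_{\partial\rnm}II_0(x,x)|\nabla U|^2dx$ for every blow-up profile $U$ on the half-space $\rnm=\{x_1<0\}$, and this sign gives compactness.

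We show that the first half of \eqref{concave} can be dropped altogether.

\begin{thm}\label{th:multi}
For each $n\geq3$ there is a set $\mathcal E_n\subset(0,2)$, with no accumulation point in $(0,2)$, such that the following holds for all $s\in(0,2)\setminus\mathcal E_n$. Let $\Omega$ be a smooth bounded domain of $\rr^n$ with $0\in\partial\Omega$, and let $a\in C^1(\overline\Omega)$ be such that $\Delta+a$ is coercive. If at least one principal curvature of $\partial\Omega$ at $0$ is negative, then \eqref{E} has infinitely many solutions.
\end{thm}

For $s\notin\mathcal E_n$, the answer to the question of \cite{gr2} is therefore yes. The theorem also covers domains with positive mean curvature at $0$, where, to our knowledge, no curvature condition was known to give a single nontrivial solution. Its geometric hypothesis is optimal:

\begin{thm}\label{th:sharp}
Let $s\in(0,2)\setminus\mathcal E_n$, $a=0$ and $\alpha_1,\dots,\alpha_{n-1}\in\rr$. The following are equivalent.

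(i) Problem \eqref{E} has a nontrivial solution on every smooth bounded domain with principal curvatures $\alpha_1,\dots,\alpha_{n-1}$ at $0$.

(ii) It has infinitely many solutions on every such domain.

(iii) $\min_i\alpha_i<0$.
\end{thm}

The set $\mathcal E_n$ consists of the exponents for which a model problem on a slab has no nondegenerate solution (Proposition \ref{prop:cell}). We do not know whether it is empty, and our argument does not locate it. For $s\in\mathcal E_n$ the question of \cite{gr2} is not settled here.

The new case in these theorems is that of a saddle point. There the Pohozaev term takes both signs, and we use this to build solutions. For large $k$ and a unit vector $e\in\partial\rnm$, we construct a solution $V_k^e$ of $\Delta u=|x|^{-s}|u|^{\crit-2}u$ on $\rnm$ which vanishes on $\partial\rnm$. It has $k$ bumps of alternating signs along the unit half-circle $\Gamma(e)$ that joins $e$ to $-e$ through $(-1,0,\dots,0)$. Let $\varphi(x)=(x_1+\varphi_0(x'),x')$, and let $\eta$ be a cut-off function equal to $1$ near $0$. Our main result is the following.

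\begin{thm}\label{th:main}
Let $s\in(0,2)\setminus\mathcal E_n$. Assume that $\min_i\alpha_i<0<\max_i\alpha_i$ and that $0$ is not a Dirichlet eigenvalue of $\Delta+a$. Then there is an integer $k$ such that, for infinitely many integers $l$, problem \eqref{E} has a sign-changing solution
$$u_l=\left(\eta\,\mu_1^{-\frac{n-2}2}V_k^{e_1}\Big(\frac{\cdot}{\mu_1}\Big)+\eta\,\mu_2^{-\frac{n-2}2}V_l^{e_2}\Big(\frac{\cdot}{\mu_2}\Big)\right)\circ\varphi^{-1}+\phi_l.$$
The parameters $\mu_i,e_i$ depend on $l$. As $l\to+\infty$, we have $\mu_1\to0$, $\mu_2/\mu_1\to0$, $\phi_l\to0$ in $H^1_0(\Omega)$ and $I(u_l)\sim c\,l^{1+\frac{s(n-2)}{2-s}}$ for some $c>0$.
\end{thm}

The numbers $II_0(e_1,e_1)$ and $II_0(e_2,e_2)$ have opposite signs. Their contributions to the Pohozaev identity cancel, the smaller scale of the second profile being offset by its large energy. The profiles are held in place by their interaction, which comes from the way the $l$ bumps scatter the tail of $V_k^{e_1}$. This interaction is a negative power of $l$ whose exponent grows with $k$. It is therefore enough to invert the linearized operator at $V_l^{e_2}$ with a polynomial loss. Neighbouring bumps interact strongly and are not explicit, so we obtain this bound from a Floquet decomposition and a positivity property of the flux.

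Several ideas come from earlier work. Solutions obtained by odd reflections go back at least to Fortunato-Jannelli \cite{fj}. The number of bumps was used as a large parameter by Wei-Yan \cite{wy} and del Pino-Musso-Pacard-Pistoia \cite{dmpp}. Musso-Wei \cite{mw} proved by means of circulant matrices that the solutions of \cite{dmpp} are nondegenerate, and Sun-Wei-Yang \cite{swy} glued them to solve a problem of Brezis on the ball. Weakly interacting chains of alternating sign appear in Ackermann-Clapp-Pacella \cite{acp}. The proof of nondegeneracy on strips for most exponents by real analyticity is due to Dancer \cite{d1,d2}; see also Ao-Katayama-Wei \cite{akw}. We follow his method, but need a stronger form of nondegeneracy.

Section \ref{sec:prem} introduces the coordinates and the model problem. The profiles $V_k^e$ are built in Section \ref{sec:prof}, and their linearization is studied in Sections \ref{sec:sp1} and \ref{sec:sp2}. Section \ref{sec:poho} reduces \eqref{E} to a finite-dimensional problem, which is solved in Section \ref{sec:proof}. The Appendix treats the model problem.

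\section{Basic facts and preliminary lemmas}\label{sec:prem}

Throughout the paper,
$$p=\crit\in\Big(2,\frac{2n}{n-2}\Big),\quad f(v)=|v|^{p-2}v,\quad d=n-1,\quad\delta=\tfrac12\min\{1,p-2\}.$$

\subsection{The cylinder}
Let $\cyl=\rr\times(S^{n-1}\cap\rnm)$. We identify a function $u$ on $\rnm$ with the function $v(t,\omega)=e^{\frac{n-2}2t}u(e^t\omega)$ on $\cyl$. The limit equation becomes
\begin{equation}\label{lim}
Pv=f(v),\quad v\in H^1_0(\cyl),\qquad\hbox{where }P=\Delta_\cyl+\tfrac{(n-2)^2}4.
\end{equation}
We write $I_0$ for its energy and $G=P^{-1}$. Let $\mathfrak g$ be the space of vector fields spanned by $\partial_t$ and the infinitesimal rotations in $x'$. Their flows preserve $I_0$. The first eigenvalue of $P$ on a cross-section is $n^2/4$, so
\begin{equation}\label{weight}
\|e^{\tau t}Gg\|_{H^2}\leq C_\tau\|e^{\tau t}g\|_2\quad\hbox{for }|\tau|<\tfrac n2.
\end{equation}

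Through the chart $\varphi$, functions on $\Omega$ are read on a half-cylinder $\{t<t_0+2\}$. We take $\eta=\eta(t)$ equal to $1$ for $t\leq t_0$ and to $0$ for $t\geq t_0+1$. We call {\it admissible} any expression of the form
$$\hbox{(quadratic form in $(v,\nabla v)$)}+\hbox{(multiple of $|v|^p$)}$$
with bounded coefficients. In the chart, the integrand of $I$ is that of $I_0$ plus $e^t$ times an admissible expression. Up to $e^{2t}$ times an admissible expression, this correction is the integrand of
$$I_1(u)=\frac12\int_{\rnm}\partial_1u\,\nabla u\cdot\nabla\big(II_0(x',x')\big)dx+\frac1{2p}\int_{\rnm}II_0(x',x')|u|^p\,\partial_1|x|^{-s}dx.$$
The coefficients of these two admissible expressions are bounded in $C^1$. Note that $I_1(v(\cdot-\tau))=e^\tau I_1(v)$. Let $P_\Omega=\Delta+a:H^1_0(\Omega)\to H^{-1}(\Omega)$. We assume that it is invertible, with inverse $G_\Omega$.

\begin{lem}\label{lem:chart}
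We have
$$\|P_\Omega(\eta v)-\eta Pv\|_{H^{-1}(\Omega)}\leq C\|e^tv\|_{H^1},\qquad\|G_\Omega(\eta g)-\eta Gg\|_{H^1_0(\Omega)}\leq C\|e^tg\|_2.$$
If $u$ corresponds to a solution $v$ of \eqref{lim} with $e^{|t|}v\in H^2(\cyl)$, then
\begin{equation}\label{I1}
I_1(u)=\frac14\int_{\partial\rnm}II_0(x,x)|\nabla u|^2dx.
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from the form of the integrand of $I$. The second follows from the first and \eqref{weight}. For \eqref{I1}, multiply the equation of $u$ by $II_0(x',x')\partial_1u$ and integrate by parts.
\end{proof}

\subsection{Coordinates along a half-circle}
Write $x=(x_1,x_2,x'')$ and $x_2-ix_1=re^{i\vartheta}$, so that $\rnm=\{0<\vartheta<\pi\}$. We regard $(r,x'')$ as a point of the hyperbolic space $\mathbb H^d$. Let $\xi\in\rr^d$ be normal coordinates at $(1,0)$, with $\xi_1$ in the direction of $r$. Then $\Gamma=\{\xi=0\}$ is the half-circle associated with the $x_2$-axis. Let $j=(|\xi|/\sinh|\xi|)^{(d-1)/2}$. For an integer $k$, put $h=1/k$ and
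\begin{equation}\label{uw}
u=k^{\frac2{p-2}}r^{-\frac{n-2}2}j\,w(z,y),\qquad z=k\vartheta,\quad y=k\xi.
\end{equation}
By conformal covariance, the limit equation becomes
\begin{equation}\label{eqw}
-w_{zz}+A_hw=K(hy)f(w),\qquad A_h=\Delta_y-h^2\kappa(h\rho)(\Lambda+\nu).
\end{equation}
Here $\rho=|y|$, $\Lambda\geq0$ is the Laplacian of $S^{d-1}$, and
$$\nu=\tfrac{(d-1)(d-3)}4,\qquad\kappa(\rho)=\frac1{\rho^2}-\frac1{\sinh^2\rho}\in\big(0,\tfrac13\big],\qquad K(\xi)=\Big(\frac r{|x|}\Big)^sj^{p-2}.$$
We have $0\leq1-K\leq C|\xi|^2$. The operator $A_1$ is conjugate, by $j$, to $\Delta_{\mathbb H^d}-\frac{(d-1)^2}4$. Hence $A_h$ is self-adjoint and nonnegative on $L^2(\rr^d)$, and
\begin{equation}\label{form}
\langle A_h\psi,\psi\rangle=\int_{\rr^d}\Big(|\psi_\rho|^2+\frac{h^2}{\sinh^2h\rho}|\nabla_{S^{d-1}}\psi|^2-\nu h^2\kappa(h\rho)|\psi|^2\Big)dy.
\end{equation}
We put $A_0=\Delta_y$.

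\subsection{The model problem}
Let $\Sigma=(0,\pi)\times\rr^d$. A {\it cell} is a positive solution of
$$\Delta W=W^{p-1}\hbox{ in }\Sigma,\qquad W=0\hbox{ on }\partial\Sigma,\qquad W\to0\hbox{ uniformly as }|y|\to\infty,$$
which is {\it symmetric}, that is, radial in $y$ and even about $z=\pi/2$. Cells exist by minimization, since symmetric functions of $H^1_0(\Sigma)$ embed compactly in $L^p$ \cite{lions}. The moving plane method \cite{gnn} gives $W_\rho<0$ for $\rho>0$ and $W_z>0$ for $0\leq z<\pi/2$. By comparison, $W$ lies between two positive multiples of
\begin{equation}\label{decay}
(1+\rho)^{-\frac{d-1}2}e^{-\rho}\sin z.
\end{equation}
We extend $W$ to $\rr^n$ by odd reflections. Then $Q=f'(W)$ is even and $\pi$-periodic in $z$.

On $\{0<z<\pi/2\}$, the positive function $W_z$ solves $\Delta\psi=Q\psi$, with a Neumann condition at $z=0$ and a Dirichlet condition at $z=\pi/2$. It is thus the ground state of this mixed problem. Therefore
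\begin{equation}\label{pos}
\int_{\{0<z<\pi/2\}}\big(|\nabla\psi|^2-Q|\psi|^2\big)\geq0\quad\hbox{if }\psi\in H^1\hbox{ vanishes at }z=\tfrac\pi2,
\end{equation}
with equality only for multiples of $W_z$.

Let $\mathbb T=(\rr/\pi\mathbb Z)\times\rr^d$, and let $G_0$ be the convolution with the fundamental solution of $\Delta$ on $\mathbb T$. We define
$$\mathcal N=\Big\{\psi:\ \Delta\psi=Q\psi\hbox{ on }\mathbb T,\ \int_{\mathbb T}|\nabla\psi|^2<+\infty\Big\}.$$
Elements of $\mathcal N$ grow sublinearly. By Liouville's theorem, $\psi=\psi_\infty+G_0(Q\psi)$ for some constant $\psi_\infty$. We say that $W$ is {\it nondegenerate} if:

\smallskip\noindent{\bf (N1)} The kernel of $\Delta-Q$ in $H^1_0(\Sigma)$ is spanned by $W_{y_1},\dots,W_{y_d}$.

\smallskip\noindent{\bf (N2)} Every $\psi\in\mathcal N\setminus\{0\}$ satisfies $\psi_\infty\neq0$ and $\int_{\mathbb T}Q\psi\neq0$.

\smallskip\noindent If $d=2$, a finite Dirichlet integral forces $\int_{\mathbb T}Q\psi=0$, so (N2) means that $\mathcal N=\{0\}$.

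\begin{prop}\label{prop:cell}
The set $\mathcal E_n$ of those $s\in(0,2)$ for which there is no nondegenerate cell has no accumulation point in $(0,2)$.
\end{prop}

The proof is in the Appendix. Until then, we fix $s\notin\mathcal E_n$ and a nondegenerate cell $W$.

\section{Construction of the profiles}\label{sec:prof}

Let $D\geq|t|$ denote the distance to $\Gamma$ in $\cyl$.

\begin{prop}\label{prop:prof}
For all large $k$, equation \eqref{lim} has a solution $V_k$ with the following properties.

\smallskip\noindent{\bf (V1)} The function $W_h$ associated with $V_k$ by \eqref{uw} is positive in $\Sigma$, odd about $z\in\pi\mathbb Z$, even about $z=\pi/2$, even in $y_1$ and radial in $(y_2,\dots,y_d)$. With $Q_h=K(hy)f'(W_h)$, we have
$$|W_h-W|\leq Ch^2|\sin z|e^{-\rho/2},\qquad|Q_h^{1/2}-Q^{1/2}|\leq Ch^2.$$

\noindent{\bf (V2)} $f'(V_k)\leq Ck^2e^{-ckD}$, and $|\nabla^iV_k|\leq Ck^Ce^{-kD/2}$ for $i\leq3$.

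\smallskip\noindent{\bf (V3)} Let $\gamma=k+\frac{n-2}2$. Then $|\nabla^iV_k|\leq C(k)e^{-\gamma|t|}$ for $i\leq3$. There is a harmonic polynomial $\Phi_k$, odd in $x_1$, whose term of lowest degree is $c_k\im(x_2-ix_1)^k$ with $c_k>0$, such that
$$|V_k-\Phi_k|+|\nabla(V_k-\Phi_k)|\leq C(k)e^{(1+\delta)\gamma t}\quad\hbox{on }\cyl.$$

\noindent{\bf (V4)} Let $V_k^e$ be the image of $V_k$ under an isometry of the variables $x'$ that sends the positive $x_2$-direction to $e\in S^{n-2}$. Then $I_1(V_k^e)=M_kq_k(e)$, where the $q_k$ are quadratic forms converging to $II_0$ and
$$M_k=\frac12k^{1+\frac{s(n-2)}{2-s}}\int_{\rr^d}W_z(0,y)^2dy.$$
\end{prop}

\noindent The proof takes three steps.

\step{3.1} We prove (V1). Fix $\beta$ with $\max\{\frac12,\frac{4-p}2\}<\beta<1$, and let $\omega_\beta=e^{-\beta\sqrt{1+\rho^2}}\sin z$. We work with continuous functions on $\Sigma$ that have the symmetries in (V1), with the norm $\|\psi\|_*=\sup|\psi|/\omega_\beta$. Since
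$$(-\partial_z^2+A_h)\omega_\beta\geq(1-\beta^2-Ch^2)\omega_\beta,$$
the Dirichlet inverse $\mathcal G_h$ of $-\partial_z^2+A_h$ is bounded on this space, uniformly for small $h$. As $Q$ decays exponentially, $\mathcal G_hQ$ is compact.

We claim that $1-\mathcal G_hQ$ has a uniformly bounded inverse. Otherwise there are $h\to0$ and $\psi_h$ with $\|\psi_h\|_*=1$ and $\|\psi_h-\mathcal G_hQ\psi_h\|_*\to0$. A subsequence of $\mathcal G_hQ\psi_h$ converges in $C^1_{loc}(\overline\Sigma)$ to a decaying solution of $\Delta\psi=Q\psi$ which is even in each $y_i$. This limit is $0$ by (N1). Hence $\|Q\psi_h\|_*\to0$, and then $\|\psi_h\|_*\to0$, a contradiction.

Since $W$ is radial in $y$, we have
$$|(-\partial_z^2+A_h)W-K(hy)W^{p-1}|\leq Ch^2(1+\rho^2)W\leq Ch^2\omega_\beta.$$
The contraction principle gives a solution of $W_h=\mathcal G_h(K(hy)(W_h)_+^{p-1})$ with $\|W_h-W\|_*\leq Ch^2$. It is positive and has finite energy. We extend it by odd reflections. If $p\geq4$, the bound on $Q_h^{1/2}$ is immediate. If $p<4$, it follows from
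$$\big|W_h^{\frac{p-2}2}-W^{\frac{p-2}2}\big|\leq|W_h-W|\,W^{-\frac{4-p}2}\quad\hbox{in }\Sigma,$$
together with \eqref{decay} and the choice of $\beta$.

\step{3.2} We prove (V2) and (V3). The set $\{r=0\}$ has zero capacity, so the function $V_k$ defined by $W_h$ solves \eqref{lim}. We have $|x|/r\leq\cosh|\xi|$. Also $D\leq|\xi|$, because $|x|^{-2}dx^2\leq r^{-2}dx^2$. Hence
$$|V_k|\leq Ck^{\frac2{p-2}}(1+|\xi|)^{\frac{n-2}2}e^{-\beta k|\xi|}\leq Ck^{\frac2{p-2}}e^{-kD/2}.$$
Schauder estimates for the odd extension of $V_k$, on balls of radius $1/k$, give (V2).

Now view $V_k$ as a positive solution of the Dirichlet problem in the thinner cylinder $\{0<\vartheta<\pi/k\}$. The eigenfunctions of its cross-section extend to spherical harmonics that are odd in $x_1$. The first one is $Y=\im(x_2-ix_1)^k$, and the corresponding eigenvalue of $P$ is $\gamma^2$. Iterating $V_k=Gf(V_k)$ improves the decay to $e^{-\gamma|t|}$, so that $|f(V_k)|\leq C(k)e^{-(p-1)\gamma|t|}$. Separation of variables then expands $V_k$, as $t\to-\infty$, in harmonic polynomials up to any order less than $(p-1)\gamma$. We let $\Phi_k$ be the sum of the terms of order at most $(1+\delta)\gamma$. The coefficient $c_k$ is a positive multiple of $\int_{\{0<\vartheta<\pi/k\}}e^{-\gamma t}f(V_k)Y(\omega)$, which is positive.

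\step{3.3} We prove (V4). On each of the two halves $\{\vartheta=0\}$ and $\{\vartheta=\pi\}$ of $\partial\rnm$, formula \eqref{uw} gives
$$|\nabla u|^2dx'=k^{\frac{2p}{p-2}}r^{-1}\,\partial_zW_h(0,k\xi)^2\,d\xi.$$
Note that $\frac{2p}{p-2}-d=1+\frac{s(n-2)}{2-s}$. For $u=V_k^e$, the matrix $\frac1{4M_k}\int_{\partial\rnm}x'\otimes x'|\nabla u|^2dx'$ is by symmetry a combination of $e\otimes e$ and the identity. By (V1) and dominated convergence, it tends to $e\otimes e$. We conclude with \eqref{I1}.\hfill$\Box$

\section{Spectral estimates, Part 1}\label{sec:sp1}

Let $b_k=f'(V_k)^{1/2}$. We study the linearized equation through the Birman-Schwinger operator $T_k=b_kGb_k$, which is compact and self-adjoint on $L^2(\cyl)$.

\begin{prop}\label{prop:gap}
There are $c>0$ and an infinite set $\mathcal K$ of odd integers such that, for $k\in\mathcal K$,
$$\ker(1-T_k)=\{b_kXV_k:\ X\in\mathfrak g\},$$
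and the other eigenvalues of $T_k$ are at distance at least $ck^{-2}$ from $1$.
\end{prop}

We say that $\psi$ is of {\it class $\theta$} if $\psi(z+\pi,y)=e^{i\pi\theta}\psi(z,y)$. Norms of such functions are taken over one period. Let $T_h(\theta)$ be the operator $Q_h^{1/2}(-\partial_z^2+A_h)^{-1}Q_h^{1/2}$ on the class $\theta$, with $Q_0=Q$. Extend functions on $\{0<z<k\pi\}$ to odd $2k\pi$-periodic functions, and decompose them into classes. This shows that $T_k$ is unitarily equivalent to
\begin{equation}\label{floquet}
T_h(0)^{\rm odd}\oplus\bigoplus_{m=1}^{k-1}T_h(mh)\oplus T_h(1)^{\rm odd},
\end{equation}
where ``odd'' refers to the variable $z$. We treat separately small $\theta$, intermediate $\theta$, and $\theta$ close to $1$.

\step{4.1} We begin with a compactness lemma.

\begin{lem}\label{lem:cpct}
Let $h\to0$ and $\theta_h\to0$. Let $\chi_h$ be of class $\theta_h$, where either $|\theta_h|\geq h$, or $\theta_h=0$ and $\chi_h$ is odd. Let $\psi_h=(-\partial_z^2+A_h)^{-1}(Q_h^{1/2}\chi_h)$. Assume that $\chi_h$ and $Q_h^{1/2}\psi_h$ are bounded in $L^2$. Then, up to a subsequence, $\psi_h$ converges weakly in $H^1_{loc}$ to a function $\psi$ on $\mathbb T$ with finite Dirichlet integral, and $e^{-\tau\rho}(\psi_h-\psi)\to0$ in $L^2$ for all $\tau>0$. If $d\geq3$, then $\psi/\rho\in L^2(\mathbb T)$.
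\end{lem}

\begin{proof}
We have $\|\partial_z\psi_h\|_2^2+\langle A_h\psi_h,\psi_h\rangle=\langle\chi_h,Q_h^{1/2}\psi_h\rangle\leq C$. Since $A_h\geq0$, this gives $h\|\psi_h\|_2\leq\|\partial_z\psi_h\|_2\leq C$. Thus the last term of \eqref{form} is bounded, and so are the first two. As $Q_h$ is bounded below on a fixed ball, $\psi_h$ is bounded in $H^1_{loc}$. The limit has finite Dirichlet integral by lower semicontinuity. The bound on $\partial_\rho\psi_h$ shows that $(1+\rho)^{-3/2}\psi_h$ is bounded in $L^2$ if $d=2$. If $d\geq3$, Hardy's inequality shows that $\psi_h/\rho$ is bounded in $L^2$. The lemma follows.
\end{proof}

We claim that there are $\theta_*,c>0$ such that, for small $h$,
\begin{equation}\label{small}
\operatorname{dist}\big(1,\operatorname{spec}T_h(\theta)\big)\geq c\quad\hbox{for }h\leq|\theta|\leq\theta_*,
\end{equation}
and that the same holds for $T_h(0)^{\rm odd}$. If not, we apply the lemma to unit eigenvectors $\chi_h$ whose eigenvalues $\lambda_h$ tend to $1$. Since $Q_h^{1/2}\psi_h=\lambda_h\chi_h$, the limit $\psi$ is a nonzero element of $\mathcal N$, with $\psi_\infty=0$ if $d\geq3$. This contradicts (N2).

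\step{4.2} After conjugation by $e^{i\theta z}$, the operator $T_h(\theta)$ acts on $L^2(\mathbb T)$, and $-\partial_z^2$ is replaced by $(-i\partial_z+\theta)^2$. It is then holomorphic for $\theta$ in a complex neighbourhood of $(0,2)$. Locally uniformly in this neighbourhood,
\begin{equation}\label{close}
\|T_h(\theta)-T_0(\theta)\|\leq Ch^2.
\end{equation}
Indeed, $A_h-A_0$ has norm $O(h^2)$ from $(1+\rho^2)^{-1}H^2$ to $L^2$, and the resolvent at $h=0$ maps $Q^{1/2}L^2$ boundedly into $(1+\rho^2)^{-1}H^2$. So \eqref{close} follows from the resolvent identity and (V1).

By analytic perturbation theory \cite[Chapter VII]{kato}, the eigenvalues of $T_0(\theta)$ near $1$ locally form finitely many analytic branches $\lambda(\theta)$, with analytic unit eigenvectors $\chi$. The function $\psi=\Delta^{-1}(Q^{1/2}\chi)$ is of class $\theta$ and solves $\lambda\Delta\psi=Q\psi$. Its flux
$$\mathcal F(\psi)=\im\int_{\rr^d}\overline\psi\,\psi_z\,dy$$
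does not depend on $z$. Differentiating the resolvent with respect to $\theta$, we get
\begin{equation}\label{deriv}
\lambda'(\theta)=-2\pi\mathcal F(\psi).
\end{equation}

\step{4.3} We claim that $\lambda'(\theta)<0$ whenever $0<\theta<1$ and $\lambda(\theta)=1$.

\smallskip\noindent{\it Proof of the Claim:} Let $\tilde\psi(z,y)=\psi(z,y)-e^{i\pi\theta}\psi(-z,y)$. It solves $\Delta\tilde\psi=Q\tilde\psi$ and vanishes at $z=\pi/2$. At $z=0$ we have $\tilde\psi=(1-e^{i\pi\theta})\psi$ and $\tilde\psi_z=(1+e^{i\pi\theta})\psi_z$. Therefore
$$\int_{\{0<z<\pi/2\}}\big(|\nabla\tilde\psi|^2-Q|\tilde\psi|^2\big)=-\int_{\{z=0\}}\overline{\tilde\psi}\,\tilde\psi_z\,dy=2\sin(\pi\theta)\,\mathcal F(\psi).$$
By \eqref{pos}, $\mathcal F(\psi)\geq0$. In case of equality, $\tilde\psi$ is a multiple of $W_z$. Then $\psi$ has the same Cauchy data at $z=0$ as a multiple of $W_z$, and equals it by unique continuation. This is impossible, because $W_z$ is of class $1$ and $\psi\not\equiv0$. The claim follows from \eqref{deriv}.\hfill$\Box$

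\step{4.4} We turn to $\theta=1+\tau$ with $\tau$ small. A solution of $\Delta\psi=Q\psi$ of class $1$ is the sum of an even and an odd function of $z$. The even part vanishes at $z=\pi/2$, so it is a multiple of $W_z$ by \eqref{pos}. The odd part is described by (N1). Thus the eigenvalue $1$ of $T_0(1)$ corresponds to the functions
$$Z=W_z,\ W_{y_1},\dots,W_{y_d}.$$
They have different parities under the reflections $y_i\mapsto-y_i$, and these reflections commute with $T_h(\theta)$. So for small $h$ and $|\tau|$, the spectrum of $T_h(1+\tau)$ in a fixed neighbourhood of $1$ consists of one eigenvalue $\lambda_h^Z(\tau)$ for each $Z$, which is simple among functions of that parity. The function $\lambda_h^Z$ is holomorphic. It is even, by the symmetry $z\mapsto-z$. By \eqref{close}, it converges uniformly to $\lambda_0^Z$ on a fixed disc.

We claim that $(\lambda_0^Z)''(0)\neq0$.

\smallskip\noindent{\it Proof of the Claim:} Dilations and rotations provide the following solutions of $\Delta Y=QY$:
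$$Y=zW_z+y\cdot\nabla_yW+\tfrac2{p-2}W\ \hbox{ if }Z=W_z,\qquad Y=zW_{y_i}-y_iW_z\ \hbox{ if }Z=W_{y_i}.$$
In both cases $Y-zZ$ is of class $1$. Let $\psi_\tau$ be the analytic branch of Step 4.2, multiplied by a constant so that $\psi_0=Z$. Since $(\lambda_0^Z)'(0)=0$, the function $\partial_\tau\psi_\tau|_{\tau=0}-iY$ solves $\Delta\psi=Q\psi$. It is of class $1$ and has the parity of $Z$, so it is a multiple of $Z$. Hence
$$\mathcal F(\psi_\tau)=\tau\int_{\{z=0\}}(ZY_z-YZ_z)\,dy+O(\tau^2).$$
Since $W=0$ at $z=0$, an integration by parts in $y$ shows that this integral equals
$$\Big(\frac p{p-2}-\frac d2\Big)\int_{\{z=0\}}W_z^2\,dy\ \hbox{ if }Z=W_z,\qquad-\frac12\int_{\{z=0\}}W_z^2\,dy\ \hbox{ if }Z=W_{y_i}.$$
Both numbers are nonzero, as $\frac p{p-2}>\frac n2$. The claim follows from \eqref{deriv}.\hfill$\Box$

\smallskip By Hurwitz's theorem, $\lambda_h^Z-1$ has exactly two zeros $\pm\tau_h^Z$, counted with multiplicity, in a fixed smaller disc. In this disc,
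\begin{equation}\label{edge}
|\lambda_h^Z(\tau)-1|\geq c\,|\tau^2-(\tau_h^Z)^2|.
\end{equation}
The symmetries of the limit equation on $\rr^n$ locate these zeros exactly. The functions $\partial_\vartheta V_k$ and $\partial_tV_k$ solve the linearized equation. They are of class $1$, with the parities of $W_z$ and $W_{y_1}$. So $\tau_h^Z=0$ in these two cases. For $3\leq m\leq n$, the complex rotation field
$$(x_2+ix_1)\partial_m-x_m(\partial_2+i\partial_1)$$
is $e^{-i\vartheta}$ times a field that commutes with $\partial_\vartheta$. Applied to $V_k$, it gives a nonzero solution of class $1-h$ with the parity of $W_{y_{m-1}}$. So $\tau_h^Z=h$ in the remaining $n-2$ cases.

In \eqref{floquet}, $\tau$ is an integer multiple of $h$. By \eqref{edge}, each of these eigenvalues either equals $1$ or is at distance at least $ch^2$ from $1$. The function $\partial_\vartheta V_k$ is even in $z$ and does not contribute to \eqref{floquet}. So the classes near $1$ give the eigenvalue $1$ with multiplicity $n-1$, which is the dimension of $\{XV_k:X\in\mathfrak g\}$.

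\step{4.5} Decrease $\theta_*$ so that Step 4.4 covers $[1-\theta_*,1]$. By Step 4.3, $1$ is an eigenvalue of $T_0(\theta)$ only for finitely many $\theta_1,\dots,\theta_N\in[\theta_*,1-\theta_*]$. Moreover, on this interval,
$$\operatorname{dist}\big(1,\operatorname{spec}T_0(\theta)\big)\geq c\min\{1,|\theta-\theta_1|,\dots,|\theta-\theta_N|\}.$$
By Dirichlet's approximation theorem, there are infinitely many integers $k'$ for which all the $k'\theta_i$ are as close to integers as we wish. For $k=2k'+1$, the numbers $k\theta_i$ then stay at a fixed distance from $\mathbb Z$. Thus $|mh-\theta_i|\geq ch$ for all $m$ and $i$. By \eqref{close}, the spectrum of $T_h(mh)$ is at distance at least $ch-Ch^2$ from $1$ when $mh\in[\theta_*,1-\theta_*]$. Together with Steps 4.1 and 4.4, this proves Proposition \ref{prop:gap}.\hfill$\Box$

\section{Spectral estimates, Part 2}\label{sec:sp2}

For $k\in\mathcal K$, let $\Pi_k$ be the orthogonal projection onto $\ker(1-T_k)$. Let $R_k$ be the inverse of $1-T_k$ on the orthogonal complement, extended by $0$ on the kernel. Then $\|R_k\|\leq Ck^2$. We now compute the response of $V_k$ to a slowly varying harmonic function.

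\begin{prop}\label{prop:resp}
There is $\sigma\neq0$ such that, with
$$\sigma_k=\sigma k^{3-n}\ \hbox{ if }n\geq4,\qquad\sigma_k=\frac\sigma{\ln k}\ \hbox{ if }n=3,$$
the following holds. Let $\Phi,\Phi'$ be harmonic polynomials, odd in $x_1$, with bounded degrees and coefficients. For large $k\in\mathcal K$, we have $\Pi_k(b_k\Phi)=0$ and
$$\|b_k\Phi\|_2^2+\|R_k(b_k\Phi)\|_2^2\leq Ck^{3-n},\qquad\int_\cyl b_k\Phi'\,R_k(b_k\Phi)=\sigma_k\Big(\int_\Gamma\Phi\Phi'+o(1)\Big).$$
\end{prop}

\begin{proof}
By polarization, we may assume that $\Phi'=\Phi$ is fixed. Regarding $\Phi$ as a function on $\rr^n$, write $r^{\frac{n-2}2}j^{-1}\Phi=\sum_me^{im\vartheta}g_m(\xi)$. The sum is finite, $m\neq0$, and $|g_m(\xi)-g_m(0)|\leq C|\xi|e^{C|\xi|}$. Note that $\int_\Gamma\Phi^2=\pi\sum_m|g_m(0)|^2$.

The function $\Phi^m=e^{imhz}g_m(hy)$ is of class $mh$, so \eqref{small} applies. It gives $\Pi_k(b_k\Phi)=0$, and shows that $\chi_h=(1-T_h(mh))^{-1}(Q_h^{1/2}\Phi^m)$ is bounded in $L^2$. A change of variables gives
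$$\|b_k\Phi\|_2^2=k^{3-n}\sum_m\int_\Sigma Q_h|\Phi^m|^2,$$
and the same factor $k^{3-n}$ occurs in all the scalar products. This proves the bounds.

Let $\psi_h=(-\partial_z^2+A_h)^{-1}(Q_h^{1/2}\chi_h)$ and $\Psi_h^m=\Phi^m+\psi_h$, so that $\chi_h=Q_h^{1/2}\Psi_h^m$. Then
\begin{equation}\label{sum}
\int_\cyl b_k\Phi\,R_k(b_k\Phi)=k^{3-n}\sum_m\Big(\overline{g_m(0)}\int_\Sigma e^{-imhz}Q_h\Psi_h^m+O(h)\Big).
\end{equation}
By Lemma \ref{lem:cpct}, $\Psi_h^m$ converges along subsequences to some $\Psi^m\in\mathcal N$. The convergence is locally uniform, by elliptic estimates.

\smallskip\noindent{\it Case 1: $n\geq4$.} The lemma gives $\Psi^m_\infty=g_m(0)$. By (N2), an element of $\mathcal N$ is determined by its value at infinity. Taking $\Phi=x_1$, we see that there is $\Psi\in\mathcal N$ with $\Psi_\infty=1$. Hence $\Psi^m=g_m(0)\Psi$. Then \eqref{sum} gives the result with $\sigma=\frac1\pi\int_{\mathbb T}Q\Psi$, which is nonzero by (N2).

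\smallskip\noindent{\it Case 2: $n=3$.} Here $\Psi^m=0$, so $\psi_h\to-g_m(0)$. The function $\int_0^\pi e^{-imhz}\psi_h\,dz$ is the image of $\int_0^\pi e^{-imhz}Q_h\Psi_h^m\,dz$ under $(A_h+m^2h^2)^{-1}$. The Green's function of $A_h+m^2h^2$ with pole $0$ is $E_m(h\rho)$, where $E_m(\rho)=-\frac1{2\pi}\ln\rho+O(1)$ for $\rho\leq1$, and $E_m$ is bounded for $\rho\geq1$. So it equals $\frac{\ln k}{2\pi}+O(1+|\ln\rho|)$. Evaluating at $y=0$ and using $\Psi_h^m\to0$, we get
$$\frac{\ln k}{2\pi}\int_\Sigma e^{-imhz}Q_h\Psi_h^m=-\pi g_m(0)+o(1).$$
Then \eqref{sum} gives the result with $\sigma=-2\pi$.
\end{proof}

\section{Pohozaev identities and the reduced problem}\label{sec:poho}

We fix a large $k\in\mathcal K$, put $\gamma=k+\frac{n-2}2$, and let $l\to+\infty$ in $\mathcal K$. Let $\eps=M_l^{-\gamma}$. For parameters $(\lambda_1,\lambda_2,e_1,e_2)$ in a fixed compact subset of $(0,+\infty)^2\times(S^{n-2})^2$, we set
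$$\mu_1=e^{t_1}=\lambda_1|\sigma_l|\eps^2,\qquad\mu_2=e^{t_2}=\lambda_2|\sigma_l|\eps^2/M_l,$$
$$U_1=V_k^{e_1}(\cdot-t_1),\qquad U_2=V_l^{e_2}(\cdot-t_2),\qquad U=\eta(U_1+U_2)\in H^1_0(\Omega).$$
Let $\varsigma=\pm1$ be the sign of $\sigma$, and let
$$J(e_1,e_2)=\frac{c_k^2}2\int_{\Gamma(e_2)}\big(\im(x\cdot e_1-ix_1)^k\big)^2.$$
This smooth function is positive: since $k$ is odd, the integrand equals $1$ at the point $(-1,0,\dots,0)$ of $\Gamma(e_2)$.

\begin{prop}\label{prop:red}
Let $k\in\mathcal K$ be large enough. For large $l\in\mathcal K$, there are $\phi\in H^1_0(\Omega)$ and $\mathcal J_l\in\rr$, both $C^1$ functions of the parameters, such that $U+\phi$ solves \eqref{E} at every critical point of $\mathcal J_l$. As $l\to+\infty$, we have $\phi\to0$ and $|\sigma_l|^{-1}\eps^{-2}d\mathcal J_l\to dF$ uniformly, where
$$F=\lambda_1M_kq_k(e_1)+\lambda_2II_0(e_2,e_2)-\varsigma\Big(\frac{\lambda_2}{\lambda_1}\Big)^{2\gamma}J(e_1,e_2).$$
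\end{prop}

We write $\tO(\eps^\alpha)$ for a quantity bounded by $C(k)l^{C_0}\eps^\alpha$, where {\it the exponent $C_0$ depends only on $n$ and $s$}. This notation is used finitely many times, and $\eps\leq l^{-k}$ for large $l$. We take $k$ so large that each $\tO(\eps^{\delta/2})$ below is $o(l^{-n})$. In particular, $\tO(\eps^{2+\delta})=o(\sigma_l\eps^2)$.

From now on, $b_i,T_i,\Pi_i,R_i$ ($i=1,2$) are the objects of Sections \ref{sec:sp1} and \ref{sec:sp2} attached to $U_i$, and $\Phi$ is the polynomial attached to $U_1$ by (V3).

\step{6.1} We estimate the error. By (V2) and (V3), for $i\leq3$,
\begin{equation}\label{tails}
|\nabla^iU_1|\leq C(k)\,\eps\,e^{\gamma(t-t_2)},\qquad|\nabla^iU_2|\leq Cl^Ce^{-l|t-t_2|/2}.
\end{equation}
Moreover, $U_1-\Phi$ and its gradient are at most $C(k)\eps^{1+\delta}e^{(1+\delta)\gamma(t-t_2)}$, and
\begin{equation}\label{et}
\|e^tU_i\|_{H^2}+\|e^tb_i\|_\infty=\tO(\eps^2).
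\end{equation}
For real numbers $A,B$, we have the elementary inequalities
\begin{align*}
|f(A+B)-f(A)-f(B)-f'(B)A|&\leq C|A|^{1+\delta}|B|^\delta(|A|+|B|)^{p-2-2\delta},\\
|f'(A+B)-f'(A)-f'(B)|&\leq C|A|^\delta|B|^\delta(|A|+|B|)^{p-2-2\delta},\\
|f'(A+B)-f'(A)|&\leq C|B|^\delta(|A|+|B|)^{p-2-\delta}.
\end{align*}
Define $b:H^1_0(\Omega)\to L^2(\cyl)^2$ by $b\phi=(b_1\eta\phi,b_2\eta\phi)$. Its adjoint is $b^*(\chi_1,\chi_2)=\eta(b_1\chi_1+b_2\chi_2)$. Lemma \ref{lem:chart} and the bounds above give
\begin{equation}\label{error}
I'(U)=-b^*(0,b_2\Phi)+\tO(\eps^{1+\delta})\quad\hbox{in }H^{-1}(\Omega).
\end{equation}
With the Hardy-Sobolev inequality, they also give, for $\|\phi\|\leq1$,
\begin{equation}\label{hess}
\|I''(U+\phi)-(P_\Omega-b^*b)\|=\tO(\eps^\delta)+\tO(1)\|\phi\|^\delta.
\end{equation}

\step{6.2} Let $\Pi=\Pi_1\oplus\Pi_2$ and $L=P_\Omega-b^*(1-\Pi)b$. We claim that $L$ is invertible and that $\|L^{-1}\|=\tO(1)$.

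\smallskip\noindent{\it Proof of the Claim:} We first bound the coupling between the two profiles. Let $D_2$ be the distance to $\Gamma_2=\{t_2\}\times\Gamma(e_2)$. By (V2),
$$b_2^2\leq Cl^{1/6}D_2^{-11/6}e^{-3|t-t_2|}.$$
Since $\Gamma_2$ has codimension at least $2$, we have $\int_\cyl D_2^{-11/6}v^2\leq C\|v\|_{H^1}^2$. Hence $\|b_2v\|_2\leq Cl^{1/12}\|e^{-\frac43(t-t_2)}v\|_{H^1}$. On the other hand, $e^{-\frac43(t-t_2)}b_1\leq C(k)M_l^{-4/3}\leq C(k)l^{-4/3}$. By \eqref{weight} with $\tau=-\frac43$, we obtain, for each fixed $X\in\mathfrak g$,
\begin{equation}\label{coupling}
\|b_1Gb_2\|=\|b_2Gb_1\|\leq C(k)l^{-5/4},\qquad\|b_2XGb_1\|\leq C(k)l^{-5/4}.
\end{equation}

Let $S=1-(1-\Pi)bG_\Omega b^*$. By Lemma \ref{lem:chart} and \eqref{et}, $S=S_0+\tO(\eps^2)$, where
$$S_0=\begin{pmatrix}1-(1-\Pi_1)T_1&-(1-\Pi_1)b_1Gb_2\\-(1-\Pi_2)b_2Gb_1&1-(1-\Pi_2)T_2\end{pmatrix}.$$
The diagonal entries have inverses $R_i+\Pi_i$, of norms at most $C(k)$ and $Cl^2$. The product of these two norms and of the norms of the two other entries is at most $C(k)l^{-1/2}$. By elimination, $S_0$ has an inverse of norm $\tO(1)$, and then so does $S$. The claim follows from the identities
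$$L^{-1}=G_\Omega+G_\Omega b^*S^{-1}(1-\Pi)bG_\Omega,\qquad L^{-1}b^*=G_\Omega b^*S^{-1}.\eqno\Box$$

\step{6.3} We look for a critical point of $\phi\mapsto I(U+\phi)+\frac12\|\Pi b\phi\|_2^2$. By \eqref{error}, \eqref{hess} and Step 6.2, the contraction principle gives exactly one in the ball $\|\phi\|\leq\eps^{1/2}$. It satisfies $\|\phi\|=\tO(\eps)$ and $\phi=L^{-1}b^*(0,b_2\Phi)+\tO(\eps^{1+\delta})$.

The function $\eps^{-1}\Phi(\cdot+t_2)$ corresponds to a polynomial of fixed degree, which converges to
\begin{equation}\label{Philim}
c_k(\lambda_2/\lambda_1)^\gamma\im(x\cdot e_1-ix_1)^k.
\end{equation}
So Proposition \ref{prop:resp} applies, and $\Pi_2(b_2\Phi)=0$. Let $(\chi_1,\chi_2)=S_0^{-1}(0,b_2\Phi)$ and $\phi_i=G(b_i\chi_i)$. Then
\begin{equation}\label{phi}
\phi=\eta(\phi_1+\phi_2)+\tO(\eps^{1+\delta}),\qquad\chi_1=R_1(b_1\phi_2),\qquad\chi_2=R_2\big(b_2(\Phi+\phi_1)\big).
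\end{equation}
From \eqref{coupling} and Proposition \ref{prop:resp}, we deduce
\begin{equation}\label{back}
\|\chi_2-R_2(b_2\Phi)\|_2+\|b_2X\phi_1\|_2\leq C(k)\,l^{-\frac12}\,l^{\frac{3-n}2}\eps.
\end{equation}
From \eqref{weight}, \eqref{et} and \eqref{phi}, we deduce
\begin{equation}\label{etphi}
\|e^t\phi\|_{H^1(\{t<t_0+1\})}=\tO(\eps^{1+\delta}).
\end{equation}

Let $u=U+\phi$, and write $\Pi_i(b_i\eta\phi)=b_i\zeta_i$ with $\zeta_i\in\{XU_i:X\in\mathfrak g\}$. Since $P\zeta_i=b_i^2\zeta_i$, the equation for $\phi$ is
\begin{equation}\label{proj}
I'(u)=-\eta(P\zeta_1+P\zeta_2).
\end{equation}
Put $|\zeta|=\|b_1\zeta_1\|_2+\|b_2\zeta_2\|_2$. We can write $\zeta_i=XU_i$ with $|X|=\tO(1)|\zeta|$. To see this, let $X$ be a unit combination of $\partial_t$ and of the rotations in the planes $(x_2,x_m)$, $m\geq3$. Start from a point of $\Gamma$ near $\vartheta=\pi/4$ at which $|V_l|\geq1$. After unit time along the flow of $X$, we have $|V_l|\leq\frac12$ by (V2). So $|XV_l|\geq\frac14$ on a ball of radius $l^{-C}$, again by (V2). This gives $\|b_lXV_l\|_2\geq c\|XV_l\|_{H^1}\geq l^{-C}$, as required.

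By the implicit function theorem, $\phi$ is a $C^1$ function of the parameters. We define
$$\mathcal J_l=I(u)+\tfrac12\|\Pi b\phi\|_2^2.$$
For $X\in\mathfrak g$, let $X_i$ be the vector field in the variables $(\lambda_i,e_i)$ such that $X_iU_i=XU_i$. These fields span the tangent space of the parameters. We have $\|\Pi_i(b_i\eta\phi)\|_2^2=\sum_m(\int\eta\phi\,PZ_m)^2$, where $(b_iZ_m)_m$ is an orthonormal basis of $\ker(1-T_i)$ that moves with $U_i$. As $\phi$ is a critical point, we get
\begin{equation}\label{dJ}
X_i\mathcal J_l=I'(u)(\eta XU_i)+\int_\cyl\eta\phi\,P(X\zeta_i)=-\int_\cyl P\zeta_i\,XU_i+\tO(\eps)|\zeta|.
\end{equation}
Here we used \eqref{proj}, \eqref{tails} and \eqref{et}. Choosing $X$ with $XU_i=\zeta_i$, we find
\begin{equation}\label{zeta}
|\zeta|=\tO(1)|d\mathcal J_l|.
\end{equation}
In particular, $u$ solves \eqref{E} at the critical points of $\mathcal J_l$.

\step{6.4} We compute $d\mathcal J_l$ from two Pohozaev identities. Let $\eta_2$ be the translate of $\eta$ that equals $1$ for $t\leq t_2+1$ and $0$ for $t\geq t_2+2$. Let $\hat\eta$ be either $\eta$ or $\eta_2$, and fix $X\in\mathfrak g$. By elliptic regularity, $u\in H^2(\{t<t_0+1\})$. Since $X$ is tangent to $\partial\cyl$, we may test \eqref{proj} with $\hat\eta Xu$. Comparing with \eqref{dJ}, we obtain
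\begin{equation}\label{test}
\begin{aligned}
I'(u)(\eta Xu)&=(X_1+X_2)\mathcal J_l+\tO(\eps)|\zeta|,\\
I'(u)(\eta_2Xu)&=X_2\mathcal J_l+\tO(\eps)|\zeta|.
\end{aligned}
\end{equation}
On the other hand, $I'(u)(\hat\eta Xu)$ is the derivative of $I$ when $u$ is composed with the flow of $\hat\eta X$. After a change of variables, the derivative falls on the coefficients. This gives
$$I'(u)(\hat\eta Xu)=\mathcal A_{\hat\eta}(u)+\mathcal B_{\hat\eta}(u).$$
Here $\mathcal A_{\hat\eta}(u)=I_0'(u)(\hat\eta Xu)$. Since $X$ preserves $I_0$, this term is the integral of an admissible expression over the support of $\hat\eta'$ only. The term $\mathcal B_{\hat\eta}(u)$ is the integral of $e^t$ times an admissible expression over the support of $\hat\eta$. Where $\hat\eta=1$, and up to terms of order $e^{2t}$, its integrand is that of the derivative of $I_1$ along the flow of $X$.

By \eqref{et} and \eqref{etphi}, the terms of $\mathcal B_{\hat\eta}(u)$ that contain $\phi$ are $\tO(\eps^{2+\delta})$. By \eqref{tails}, so are the terms that mix $U_1$ and $U_2$, and the terms of $\mathcal B_{\eta_2}(u)$ that contain $U_1$. Thus
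\begin{equation}\label{B}
\begin{aligned}
\mathcal B_\eta(u)&=X_1I_1(U_1)+X_2I_1(U_2)+\tO(\eps^{2+\delta}),\\
\mathcal B_{\eta_2}(u)&=X_2I_1(U_2)+\tO(\eps^{2+\delta}).
\end{aligned}
\end{equation}
Estimates \eqref{et} and \eqref{etphi} also give $\mathcal A_\eta(u)=\tO(\eps^{2+\delta})$.

It remains to compute $\mathcal A_{\eta_2}(u)$. Let $w=\Phi+\phi_1+\phi_2$. In $H^1(\{t_2+1<t<t_2+2\})$, we have $u=w+\tO(\eps^{1+\delta})$ and $w=\tO(\eps)$. So we may replace $u$ by $w$ and keep only the quadratic part:
$$\mathcal A_{\eta_2}(u)=\int_\cyl\eta_2\,Pw\,Xw+\tO(\eps^{2+\delta}).$$
Now $Pw=b_1\chi_1+b_2\chi_2$. We have $\|\eta_2b_1\|_\infty=\tO(\eps^\delta)$, while $(1-\eta_2)b_2$ is exponentially small by \eqref{tails}. Moreover, $\int_\cyl P\phi_2\,X\phi_2=0$. Hence
$$\mathcal A_{\eta_2}(u)=\int_\cyl\chi_2\,b_2X(\Phi+\phi_1)+\tO(\eps^{2+\delta}).$$
The function $X\Phi$ is again a harmonic polynomial that is odd in $x_1$, and $l^{-1/2}l^{3-n}=o(\sigma_l)$. By \eqref{back}, Proposition \ref{prop:resp} and \eqref{Philim},
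\begin{equation}\label{A}
\mathcal A_{\eta_2}(u)=\sigma_l\int_{\Gamma_2}\Phi\,X\Phi+o(\sigma_l\eps^2)=\sigma_l\eps^2\Big(X_1\big[(\lambda_2/\lambda_1)^{2\gamma}J\big]+o(1)\Big).
\end{equation}
The function $(\lambda_2/\lambda_1)^{2\gamma}J$ is annihilated by $X_1+X_2$, so we may replace $X_1$ by $-X_2$ in \eqref{A}. By (V4),
$$I_1(U_1)=|\sigma_l|\eps^2\lambda_1M_kq_k(e_1),\qquad I_1(U_2)=|\sigma_l|\eps^2\lambda_2q_l(e_2).$$
Plugging \eqref{B} and \eqref{A} into \eqref{test}, we get
$$X_i\mathcal J_l=|\sigma_l|\eps^2\big(X_iF+o(1)\big)+\tO(\eps)|\zeta|\quad\hbox{for }i=1,2.$$
The last term is absorbed by means of \eqref{zeta}. This proves Proposition \ref{prop:red}.\hfill$\Box$

\section{Proof of existence and multiplicity}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:main}}
Take $k\in\mathcal K$ so large that Proposition \ref{prop:red} holds and $q_k$ takes both signs. The quadratic forms $\beta_1=-\varsigma M_kq_k(e_1)$ and $\beta_2=\varsigma II_0(e_2,e_2)$ are each positive somewhere, and
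$$\varsigma F=-\lambda_1\beta_1+\lambda_2\beta_2-(\lambda_2/\lambda_1)^{2\gamma}J.$$

For a quadratic form $\beta$ restricted to the unit sphere, $|\nabla\beta|^2\geq c|\beta|-4\beta^2$. So for small $\tau>0$, the sets $N_i=\{\beta_i\geq\tau\}\subset S^{n-2}$ are nonempty compact manifolds with boundary, and
\begin{equation}\label{bdry}
2\gamma|\nabla\ln\beta_i|>\sup|\nabla\ln J|\quad\hbox{on }\partial N_i.
\end{equation}
For $(e_1,e_2)\in N_1\times N_2$, put $\xi=\beta_2\lambda_2/\lambda_1-\beta_1$. Then
$$\varsigma F=\xi(\lambda_1-g)-J\Big(\frac{\beta_1}{\beta_2}\Big)^{2\gamma},\qquad\hbox{where }g=\frac J{\beta_2^{2\gamma}}\cdot\frac{(\beta_1+\xi)^{2\gamma}-\beta_1^{2\gamma}}\xi.$$
The function $g(\xi,e_1,e_2)$ is smooth and positive for small $|\xi|$. We replace $(\lambda_1,\lambda_2)$ by the coordinates $(\xi_1,\xi_2)$ defined by $\xi=\xi_1+\xi_2$ and $\lambda_1-g=\xi_1-\xi_2$. For small $\tau'>0$, let $\mathcal D_i=[-\tau',\tau']\times N_i$, with variables $(\xi_i,e_i)$. Then $\mathcal D_1\times\mathcal D_2$ is a compact set of parameters, on which
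$$\varsigma F=\xi_1^2-\xi_2^2-J\Big(\frac{\beta_1}{\beta_2}\Big)^{2\gamma}.$$
We use the product metric. By \eqref{bdry}, the outward normal derivative of $\varsigma F$ is positive on every face of $\partial\mathcal D_1\times\mathcal D_2$ and negative on every face of $\mathcal D_1\times\partial\mathcal D_2$. By Proposition \ref{prop:red}, the same is true of $\varsigma\mathcal J_l$ for large $l$.

We claim that $\mathcal J_l$ has a critical point in $\mathcal D_1\times\mathcal D_2$. This is Wa\.zewski's retraction argument. If there is none, take a smooth vector field uniformly close to $-\varsigma\nabla\mathcal J_l$. Every trajectory leaves $\mathcal D_1\times\mathcal D_2$ in finite time, and does so transversally through $\mathcal D_1\times\partial\mathcal D_2$. The exit point therefore depends continuously on the starting point. Fixing a point of $\mathcal D_1$ and projecting, we get a retraction of $\mathcal D_2$ onto $\partial\mathcal D_2$. This is impossible for a compact manifold with boundary, and the claim is proved.

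By Proposition \ref{prop:red}, we obtain a solution $u_l=U+\phi$ of \eqref{E} for every large $l\in\mathcal K$. It has the required form, and it changes sign because $\phi\to0$. Finally, $I(u_l)=I_0(V_k)+I_0(V_l)+o(1)$, and by (V1),
$$I_0(V_l)=\Big(\frac12-\frac1p\Big)l^{1+\frac{s(n-2)}{2-s}}\Big(\int_\Sigma W^p+o(1)\Big).\eqno\Box$$

\subsection{Proof of Theorems \ref{th:multi} and \ref{th:sharp}}
Assume that $\min_i\alpha_i<0$. If $\max_i\alpha_i>0$, we apply Theorem \ref{th:main}. Otherwise \eqref{concave} holds, and we apply \cite[Theorem 1.2]{gr2}. This proves Theorem \ref{th:multi}.

In Theorem \ref{th:sharp}, we thus have (iii)$\Rightarrow$(ii)$\Rightarrow$(i). If all the $\alpha_i$ are nonnegative, the set
$$\Big\{2x_1+x_1^2+\sum_{i=2}^n\alpha_{i-1}x_i^2+|x'|^4<0\Big\}$$
is a smooth bounded convex domain with these principal curvatures at $0$. By the Pohozaev identity and unique continuation, it carries no nontrivial solution. So (i) implies (iii).\hfill$\Box$

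\section{Appendix: Nondegenerate solutions on the slab}

We prove Proposition \ref{prop:cell}, using $p\in(2,\frac{2n}{n-2})$ as the parameter. Uniqueness for $p$ close to $2$, and property (N1) for most $p$, go back to Dancer \cite{d1,d2}. We give the whole argument, since (N2) has to be carried along the continuation.

It is enough to check (N1) on symmetric functions. Indeed, an element of the kernel that is odd about $z=\pi/2$ vanishes, by \eqref{pos} and because $W_z\neq0$ at $z=0$. Next, expand in spherical harmonics in $y$. The positive function $-W_\rho$ is the ground state in degree $1$. So degree $1$ contributes exactly the $W_{y_i}$, and higher degrees contribute nothing.

\step{8.1} We start with a priori bounds. The function $-W_{y_1}$ is positive in $\Sigma\cap\{y_1>0\}$, so
\begin{equation}\label{stable}
\int|\nabla\psi|^2\geq\int Q\psi^2\quad\hbox{for }\psi\in H^1_0(\Sigma\cap\{y_1>0\}).
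\end{equation}
If $p$ stays away from $\frac{2n}{n-2}$, then $1\leq\max W^{p-2}\leq C$. The lower bound follows by testing the equation with $\sin z$. If the upper bound failed, a blow-up at $(\pi/2,0)$ would give a positive solution of $\Delta u=u^{p-1}$ on $\rr^n$ with $2\leq p<\frac{2n}{n-2}$. There is none, by Gidas-Spruck \cite{gs} if $p>2$, and by comparison with the first eigenfunction of a large ball if $p=2$.

Let $W_i$ be cells with exponents $p_i\to p\in(2,\frac{2n}{n-2})$. A subsequence converges locally to a positive solution $W$, which is nonincreasing in $\rho$ and satisfies \eqref{stable}. Its limit $w(z)$ as $\rho\to\infty$ solves $-w''=w^{p-1}$. Then \eqref{stable} gives $\int w'^2\geq(p-1)\int w^p=(p-1)\int w'^2$, so $w=0$. Thus $W$ is a cell, and the $W_i$ are uniformly small for large $\rho$. By comparison, they are bounded by a fixed multiple of \eqref{decay}.

\step{8.2} In this step and the next, $p=2+\eps$ with $\eps\to0$. Define $\beta_0$ by $\ln\beta_0=\frac2\pi\int_0^\pi\sin^2z\ln\sin z\,dz$. We claim that, for any choice of cells,
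\begin{equation}\label{gauss}
W(z,y/\sqrt\eps)\to\beta_0^{-1}e^{\frac d2-\frac{\rho^2}4}\sin z\quad\hbox{locally uniformly}.
\end{equation}

\noindent{\it Proof of the Claim:} Let $g_\eps(y)=\frac2\pi\int_0^\pi W(z,y/\sqrt\eps)\sin z\,dz$. Since $W^\eps\leq C$, the boundary Harnack inequality shows that $W(z,y/\sqrt\eps)/(g_\eps(y)\sin z)$ lies in $[1/C,C]$. Projecting the equation on $\sin z$, we get $\Delta g_\eps=c_\eps g_\eps$ with
$$\frac{(g_\eps/C)^\eps-1}\eps\leq c_\eps\leq\frac{(Cg_\eps)^\eps-1}\eps.$$
By Step 8.1, $g_\eps(0)\geq1/C$. If $g_\eps(0)\to\infty$, then $m_\eps=(g_\eps(0)^\eps-1)/\eps\to\infty$. The functions $g_\eps(y/\sqrt{m_\eps})/g_\eps(0)$ then converge to a positive solution of $\Delta g=g$ on $\rr^d$, which is impossible. So $W$ is bounded and $(\Delta-1)W=O(\eps)$. The operator $\Delta-1$ is invertible on bounded functions that are orthogonal to $\sin z$ for every $y$. Hence $W(z,y/\sqrt\eps)=g_\eps(y)\sin z+O(\eps)$.

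Along a subsequence, $\beta_0g_\eps$ converges to a nonzero radial nonincreasing solution of $\Delta g=g\ln g$. It is positive, by Osgood's uniqueness criterion. Testing \eqref{stable} with $\chi(\sqrt\eps y)\sin z$ gives $\int|\nabla\chi|^2\geq\int(1+\ln g)\chi^2$ for $\chi\in C_c^\infty(\{y_1>0\})$. So the limit of $g$ at infinity cannot be $1$. It is therefore $0$, and $g,g',g''$ decay exponentially.

Let $v=\frac{g'}{\rho g}+\frac12\leq\frac12$. Differentiating the equation of $\ln g$, we find
$$(\rho^{d+1}g^2v')'=(1-2v)\rho^{d+1}g^2v.$$
We have $v(0)<\frac12$, since otherwise $g\equiv1$. If $v(0)\neq0$, then $|\rho^{d+1}g^2v'|$ is positive and nondecreasing. This contradicts the decay of $g,g',g''$. So $v\equiv0$ and $g=e^{d/2-\rho^2/4}$.\hfill$\Box$

\step{8.3} We claim that, for $p$ close to $2$, the cell is unique and satisfies (N1).

\smallskip\noindent{\it Proof of the Claim:} If not, let $\psi\not\equiv0$ be the difference of two cells or a symmetric element of the kernel. Then $\Delta\psi=(1+\eps)\hat W^\eps\psi$, where $\hat W$ lies between two cells. Rescale $y$ as in \eqref{gauss} and normalize $\psi$ in $L^2$. We get
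$$\frac1\eps\int_\Sigma(\psi_z^2-\psi^2)+\int_\Sigma|\nabla_y\psi|^2=\int_\Sigma\hat c_\eps\psi^2,\qquad\hat c_\eps=\frac{(1+\eps)\hat W^\eps-1}\eps.$$
By Step 8.2 and the monotonicity in $\rho$, we have $\hat c_\eps\leq C$. Moreover, for any $C'$, we have $\hat c_\eps\leq-C'$ outside a fixed ball when $\eps$ is small. So a subsequence of $\psi$ converges in $L^2$ to $\chi(y)\sin z$, where $\chi\not\equiv0$ is radial and
$$\Delta\chi+\tfrac{\rho^2}4\chi=\big(1+\tfrac d2\big)\chi.$$
But the eigenfunctions of this harmonic oscillator with eigenvalue $1+\frac d2$ are odd.\hfill$\Box$

\step{8.4} We set up the analytic framework. Let $\omega=\sin z\cdot(\Delta_y+1)^{-1}(e^{-2\rho})$, which is comparable to \eqref{decay}. Let $E$ be the space of bounded continuous symmetric functions on $\overline\Sigma$. For $\tau>0$, the operator $u\mapsto\omega^{-1}\Delta^{-1}(e^{-\tau\rho}\omega u)$, with Dirichlet conditions, is compact on $E$. Indeed, the image of the unit ball is locally equicontinuous. By separation of variables, each of its elements is a constant plus $O(e^{-\tau'\rho})$, uniformly, for some $\tau'>0$.

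The cells are the functions $\omega u$, where $(p,u)$ belongs to the zero set $\mathcal S$ of
$$\mathcal M(p,u)=u-\omega^{-1}\Delta^{-1}\big((\omega u)^{p-1}\big),\qquad2<p<\tfrac{2n}{n-2},\quad\inf u>0.$$
This map is real analytic, and $\partial_u\mathcal M$ is a compact perturbation of the identity. It is invertible exactly when (N1) holds. By Step 8.1, the projection $\mathcal S\to(2,\frac{2n}{n-2})$ is proper.

Let $T=Q^{1/2}G_0Q^{1/2}$ on $L^2(\mathbb T)$, and let $T'$ be its compression to the orthogonal complement of $Q^{1/2}$. These operators are compact, self-adjoint and analytic in $(p,u)$. Through $\psi\mapsto Q^{1/2}\psi$, the kernel of $1-T'$ corresponds to the $\psi\in\mathcal N$ with $\int Q\psi=0$. If $d\geq3$, the kernel of $1-T$ corresponds to the $\psi\in\mathcal N$ with $\psi_\infty=0$. So (N2) holds if and only if $1$ is an eigenvalue neither of $T'$ nor, when $d\geq3$, of $T$.

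\step{8.5} By Steps 8.2 and 8.3, there is $p_0>2$ such that, on $(2,p_0)$, the cell is unique, satisfies (N1), depends analytically on $p$, and has $q:=\sup Q<\frac43$. We claim that it satisfies (N2) for all but countably many $p\in(2,p_0)$.

\smallskip\noindent{\it Proof of the Claim:} Let $Y$ belong to an orthonormal basis of spherical harmonics on $S^{d-1}$, and let $\ell$ be its degree. Let $T_Y$ be the restriction of $T'$, or of $T$ if $d\geq3$, to the functions $\chi(z,\rho)Y$. By the analytic Fredholm theorem, it suffices to show that $1$ cannot be an eigenvalue of $T_Y$ for all $p\in(2,p_0)$.

We first prove that this eigenvalue is at most simple. Write the corresponding element of $\mathcal N$ as $\rho^\ell v(z,\rho)Y$. Then $-v_{zz}+\Delta_Nv=Qv$, where $\Delta_N$ is the radial Laplacian in dimension $N=d+2\ell$. Let $v_0(\rho)$ be the mean of $v$ in $z$, and let $v_1(\rho)$ be the norm of $v-v_0$ in $L^2(dz/\pi)$. Since $|Q-\frac q2|\leq\frac q2$, we have
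\begin{equation}\label{modes}
|\Delta_Nv_0|\leq q|v_0|+\tfrac q2v_1,\qquad-\Delta_Nv_1\geq(4-q)v_1-\tfrac q2|v_0|\ \hbox{ where }v_1>0.
\end{equation}
At infinity, up to an exponentially small error, $v_0$ is a multiple of a single function. This function is $1$ in the case of $T'$ with $\ell=0$, and $\rho^{2-N}$ in the other cases. If the eigenvalue were multiple, we could thus choose $v\not\equiv0$ with exponential decay. Since $Q$ decays exponentially, iteration gives $|v_0|+v_1=O(e^{-\tau\rho})$ for every $\tau<2$.

Let $m>0$ be the decaying solution of $\Delta_Nm=-2m$, which is infinite at $\rho=0$. The suprema $m_i=\sup|v_i|/m$ are finite and attained. Integrating the first inequality of \eqref{modes} twice from infinity gives $(2-q)m_0\leq\frac q2m_1$. Evaluating the second at a maximum of $v_1/m$ gives $(2-q)m_1\leq\frac q2m_0$. Since $q<\frac43$, we get $v\equiv0$, a contradiction.

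Assume now that $1$ is an eigenvalue of $T_Y$ for all $p\in(2,p_0)$. As it is simple, no other eigenvalue can cross it. So the number of eigenvalues larger than $1$ does not depend on $p$. However, $Q\to1$ locally uniformly in $\Sigma$ as $p\to2$. Hence there are spaces of compactly supported functions $\psi=\chi(\rho)Y$, of dimension tending to infinity, on which $\int|\nabla\psi|^2<\int Q\psi^2$ for $\psi\not\equiv0$. If in addition $\int Q\psi=0$, then
$$\int_{\mathbb T}Q\psi\,G_0(Q\psi)\geq2\int_{\mathbb T}Q\psi^2-\int_{\mathbb T}|\nabla\psi|^2>\int_{\mathbb T}Q\psi^2.$$
So the number of eigenvalues larger than $1$ tends to infinity as $p\to2$. This contradiction proves the claim.\hfill$\Box$

\step{8.6} We conclude with a parity argument. Let $\mathcal S_0\subset\mathcal S$ be the set of nondegenerate cells. Near any point of $\mathcal S$, the Lyapunov-Schmidt reduction identifies $\mathcal S$ with a real analytic set in finite dimension. By Step 8.4, $\mathcal S\setminus\mathcal S_0$ is there the zero set of one analytic function $g$, which is a product of determinants.

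Complexify this germ, and consider its irreducible components on which $g\not\equiv0$. Near a point where $g\neq0$, the set is a graph over $p$. So these components are curves on which $p$ is not constant. By the Puiseux parametrization (see \cite[\S3]{milnor}), the real points of such a curve, other than the base point, form zero or two half-branches. Therefore, near any point of $\mathcal S$ and apart from that point, $\mathcal S_0$ consists of an even number of half-branches. The exponent $p$ is strictly monotone on each of them.

Let $N(p)$ be the number of nondegenerate cells, and let $p_*\in(2,\frac{2n}{n-2})$. By properness, finitely many of these neighbourhoods cover the part of $\mathcal S$ where $p$ is close to $p_*$. So $N$ is finite and constant on a small open interval on each side of $p_*$, and its two values have the same parity. Hence the parity of $N$ is constant outside a set that has no accumulation point in $(2,\frac{2n}{n-2})$. By Step 8.5, $N(p)=1$ for uncountably many $p$. So $N(p)$ is odd, and in particular nonzero, outside that set. This proves Proposition \ref{prop:cell}.\hfill$\Box$

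\end{document}
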